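\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\E{\mathrm{E}}
\def\cH{\mathcal{H}}
\def\bx{\mathbf{x}} \def\bu{\mathbf{u}} \def\bF{\mathbf{F}}
\def\bA{\mathbf{A}} \def\bD{\mathbf{D}} \def\bK{\mathbf{K}}
\def\bI{\mathbf{I}} \def\bR{\mathbf{R}}
\def\bxi{\boldsymbol{\xi}} \def\bGamma{\boldsymbol{\Gamma}}
\def\blambda{\boldsymbol{\lambda}}
\def\Vd{V^{\mathrm{dyn}}} \def\Vc{V^{\mathrm{cs}}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Sharp Limits to Real-Time Band-Pass Filtering\\ with High-Dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines how far a large cross-section of indicators can stand in for the future observations required by a band-pass filter. For an arbitrary stationary information set, of any dimension and used linearly or not, we find the exact trade-off between the mean square real-time error, $V$, and the one-step forecast error of the series. We also find the least lead that the indicators must have at each frequency as $V\to0$. For the low-pass filter in a factor model, with a spectrum that is positive at the cut-off, an error $V$ requires asymptotically $\log^2(1/V)/(2\pi^2)$ static factors, and twice as many if only contemporaneous cross-sectional averages are used. One explicit family of models attains all the asymptotic limits simultaneously. With a fixed number of factors, smooth generalized principal components are not consistent, but they are within a factor of two of the best cross-sectional filter.
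\end{abstract}

\section{Introduction}

The state of the economy is commonly summarized by a smooth component of aggregate activity, such as the business cycle or the medium-to-long-run (M2LR) component of GDP growth. These components are defined by two-sided filters, so that their current value depends on observations that do not yet exist. The resulting end-of-sample errors are large \citep{OvN}.

The literature offers two remedies. The first approximates the ideal filter, by truncation \citep{BK}, by projection on the available sample \citep{CF}, or by direct design of a one-sided filter \citep{WM}. The second brings in other series. \citet{VA} derives the optimal multivariate approximation for given second moments, and \citet{VAP} and \citet{Tr} make use of factors and of auxiliary indicators. \citet{NE} construct the New EuroCoin indicator from smooth generalized principal components, which are contemporaneous averages of a large panel. \citet{GLP}, henceforth GLP, develop the theory of that method and apply it to the U.S. They argue that the cross-section makes forecast extensions unnecessary, and they state that the low-pass component is recovered without error as the number of series diverges.

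These contributions evaluate particular filters on particular panels. This paper considers the question that lies behind them: what must a panel contain in order to replace the future with a given accuracy? Let $V$ denote the mean square error of the best real-time estimate of the band-pass component, and let $p$ be the fraction of frequencies in the band. We give three answers, all of them sharp.

First, the panel must forecast the series. Proposition \ref{prop:1} gives the smallest value of $V$ that is compatible with given variances inside and outside the band and with a given one-step forecast error variance, $m$. The result is exact, and it holds for every number of series and for nonlinear as well as linear methods. It implies that $V$ is at least of order $m^{1/\min(p,1-p)}$.

Secondly, the panel must lead the series. By Proposition \ref{prop:2}, the fluctuations of frequency $\theta$ must be known about $\tau(\theta)\log(1/V)$ periods in advance, where $\tau$ depends only on the band. For the low-pass filter with cut-off $\theta_c$,
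\begin{equation}\label{eq:taulow}
\tau(\theta)=\frac{\sin\theta_c}{2\pi\,|\cos\theta-\cos\theta_c|}.
\end{equation}

Thirdly, the panel must have enough factors. With $r$ static factors, and a spectrum that is positive at the cut-off, the smallest achievable low-pass error is $\exp(-\pi\sqrt{2r})$, up to powers of $r$. If only contemporaneous averages are allowed it is $\exp(-\pi\sqrt r)$ (Propositions \ref{prop:3} and \ref{prop:4}). A single family of models attains these two rates, the exponent of the first answer and the leads of the second. It follows that the consistency statement in GLP does not hold for their factor model. On the positive side, the smooth components lose at most a factor of two against the best contemporaneous average (Proposition \ref{prop:5}).

We are not aware of earlier quantitative lower bounds on the real-time error that hold over all information sets. It is classical that the ideal filter cannot be causal, because its output is perfectly predictable; see \citet{Do}. The distance of the ideal filter from the causal ones is computed in \citet{AR} and \citet{CGRT}, without side information. Closest in spirit is \citet{MRW}, who bound the one-step $R^2$ of an unknown multivariate model from univariate properties. As in that paper and in \citet{LR}, nonfundamental representations describe the information that the past of the series does not reveal.

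The tools come from the theory of Hardy spaces. The resolvent identity used for Proposition \ref{prop:1} is a standard fact on Toeplitz operators \citep{Ro}, whose use in band-limited extremal problems goes back to \citet{KN}. Proposition \ref{prop:2} uses Carleman's quenching functions; see \citet{BLS} for both topics. Root-exponential rates for scalar rational approximation, and the devices by which we obtain them, are due to \citet{Ne64,Ne79}, \citet{Ga} and \citet{An}, among others. We claim no novelty for those scalar estimates, and we prove the weighted versions that we need.

Section \ref{sec:model} describes the setting. Section \ref{sec:general} deals with arbitrary information sets and section \ref{sec:factors} with factor models. Section \ref{sec:gdp} applies the results to GDP growth and section \ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Information Flows and the Dynamic Factor Model}\label{sec:model}

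Let $\{y_t,t\in\mathbb Z\}$ be a stationary series with mean zero and spectral density $f$, for instance demeaned GDP growth or its common component. We identify the frequency $\theta$ with the point $e^{\imath\theta}$ of the unit circle, write $d\ell=d\theta/2\pi$, and normalize $f$ so that $v=\E y_t^2=\int f\,d\ell>0$. When $\log f$ is integrable, $\eta(L)$ denotes the Wold filter of $y_t$, where $L$ is the lag operator and $|\eta|^2=f$, and $\sigma^2=\eta(0)^2$ is the univariate innovation variance.

The band $\Omega=-\Omega$ is a finite union of disjoint closed arcs of positive length. We set $p=\ell(\Omega)\in(0,1)$ and $p_*=\min(p,1-p)$. For a symmetric Borel set $A$, let $I_A(L)$ be the ideal filter whose transfer function is the indicator of $A$. The target is
$$c_t=I_\Omega(L)y_t .$$
Its variance is $v_1=\int_\Omega f\,d\ell$, and $v_2=v-v_1$ is the variance outside the band.

\subsection{Specification}

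\begin{assumption}\label{ass:1}
The estimators available at time $t$ form a closed subspace $\cH_t$ of a separable Hilbert space of square integrable random variables, on which $L$ acts as a unitary operator. Moreover, $L\cH_t=\cH_{t-1}\subset\cH_t$ and $y_t\in\cH_t$.
\end{assumption}

We call $\{\cH_t\}$ an \emph{information flow}. One example is the closed linear span of the present and past of a covariance stationary panel, finite or infinite, that includes $y_t$. Another is the space of all square integrable functions of the present and past of a strictly stationary panel. The latter contains nonlinear indicators and indicators with estimated weights. A publication delay of $d$ periods is handled by applying the results to $y_{t-d}$, since $c_{t-d}$ can be estimated at time $t$ at least as well as $c_t$.

Let $P_t$ be the orthogonal projection on $\cH_t$. The real-time error, and the $h$-step forecast error for the frequencies in $A$, are
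$$V=\E(c_t-P_tc_t)^2,\qquad m_h(A)=\E\{I_A(L)y_{t+h}-P_tI_A(L)y_{t+h}\}^2 .$$
We write $m_h$ when $A$ is the whole circle, and $m=m_1$. In the linear case, $\log(\sigma^2/m)$ is the measure of Granger causality from the panel to $y_t$ proposed by \citet{Ge}.

Section \ref{sec:general} uses only Assumption \ref{ass:1}. Section \ref{sec:factors} considers the following model.

\begin{assumption}\label{ass:2}
The $n$-dimensional panel $\bx_t$ and the series $y_t$ satisfy
$$\bx_t=\bA\bF_t+\bxi_t,\qquad \bF_t=\bD\bF_{t-1}+\bK\bu_t,\qquad y_t=\blambda'\bF_t,$$
where $\bF_t$ is $r\times1$, the eigenvalues of $\bD$ lie inside the unit circle, $\bu_t\sim\mathrm{WN}(\mathbf 0,\bI_q)$, and the stationary process $\bxi_t$ is orthogonal to $\bu_s$ for all $t$ and $s$.
\end{assumption}

Factors that follow a VAR of higher order, as in GLP, are put in this form by stacking lags, and $r$ is then the dimension of the stacked vector. An idiosyncratic term in $y_t$ could only increase the errors bounded below.

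\section{Minimum mean square real-time estimation of the band-pass component}\label{sec:general}

\subsection{The trade-off between filtering and forecasting}

For $a,b>0$ define
$$J(a,b)=\frac1{1+a+b}\left\{\frac1{(1+a)^p\,a^{1-p}}+\frac1{b^p\,(1+b)^{1-p}}\right\}.$$

\begin{proposition}\label{prop:1}
Every information flow satisfies
\begin{equation}\label{eq:frontier}
V\ \ge\ V^*(m,v_1,v_2)=\sup_{a,b>0}\left\{\frac m{J(a,b)}-b(1+a)v_1-a(1+b)v_2\right\}.
\end{equation}
Conversely, if $m,v_1,v_2$ are positive and $V^*(m,v_1,v_2)$ is finite, there are a Gaussian series and an information flow with these three values and with $V=V^*(m,v_1,v_2)$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:1}.
\end{proof}

The bound involves the panel only through $m$, and the band only through its width and the two variances. Two consequences are explicit.

\begin{corollary}\label{cor:1}
Every information flow satisfies
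\begin{equation}\label{eq:power}
\frac Vv\ \ge\ \Big(\frac m{4v}\Big)^{1/p_*}.
\end{equation}
If $p=1/2$, then
\begin{equation}\label{eq:half}
V\ \ge\ \frac{v-\sqrt{v^2-m^2}}8,
\end{equation}
and the right hand side equals $V^*$ when $v_1=v_2$.
\end{corollary}
\begin{proof}
See Appendix \ref{app:1}.
\end{proof}

\subsection{The lead required at each frequency}

For $\theta$ outside the finite set $\partial\Omega$, let
\begin{equation}\label{eq:tau}
\tau(\theta)=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{|I_\Omega(\theta)-I_\Omega(\omega)|}{1-\cos(\theta-\omega)}\,d\omega .
\end{equation}
This function is at least $p_*/4$. It is analytic between consecutive band edges and diverges at them, so its level sets have measure zero. For $\Omega=[-\theta_c,\theta_c]$, integration gives (\ref{eq:taulow}).

\begin{proposition}\label{prop:2}
Fix $f$, with $v=1$, and let $\Lambda\to\infty$ along a sequence.
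\begin{description}
\item[a)] For each $\Lambda$, take any information flow with $V\le e^{-\Lambda}$. Then, for every $\alpha>0$ and every symmetric Borel set $A$,
\begin{equation}\label{eq:lead}
\limsup_{\Lambda\to\infty}\ m_{\lfloor\alpha\Lambda\rfloor}(A)\ \le\ \int_{A\cap\{\tau\le\alpha\}}f\,d\ell .
\end{equation}
\item[b)] If $\log f$ is integrable, there are flows generated by two series, with $V\le e^{-\Lambda}$ and $m\ge\sigma^2e^{-p_*\Lambda}$, such that $m_{\lfloor\alpha\Lambda\rfloor}(A)$ converges to the right hand side of (\ref{eq:lead}) for all $\alpha$ and $A$.
\end{description}
\end{proposition}
\begin{proof}
See Appendix \ref{app:2}.
\end{proof}

Taking $A=\{\tau>\alpha\}$ in part a), the fluctuations at these frequencies are forecast with vanishing error at the horizon $\alpha\log(1/V)$. Part b) shows that nothing need be known about the other frequencies at that horizon. It also shows that the exponent in (\ref{eq:power}) is the best possible for every such $f$.

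\begin{remark}\label{rem:1}
For a fixed $f$ and any sequence of flows, $V\to0$ if and only if $m_h\to0$ for every $h$. Necessity is (\ref{eq:lead}) with $\alpha<p_*/4$. For sufficiency, approximate $c_t$ in mean square by a finite two-sided moving average of $y_t$, and replace the future values by their forecasts. Thus a growing panel yields a consistent band-pass indicator exactly when it yields perfect foresight in the limit.
\end{remark}

\section{Low-pass filtering with a finite number of factors}\label{sec:factors}

In this section $\Omega=[-\theta_c,\theta_c]$ and Assumption \ref{ass:2} holds, so that $f$ is rational. Let $2\nu\ge0$ be the order of the zero of $f$ at $\theta_c$, and set
$$\kappa=2\nu+1 .$$
In the usual case $f(\theta_c)>0$ and $\kappa=1$.

Let $\Vd$ be the mean square error of the linear projection of $c_t$ on $\{\bF_s,s\le t\}$, and let $\Vc$ be that of its projection on $\bF_t$ alone. Since $\bxi$ is orthogonal to the factors, every one-sided linear filter of the panel has error at least $\Vd$, and every contemporaneous linear combination of $\bx_t$ has error at least $\Vc$. In Gaussian models the same bounds apply to nonlinear estimators.

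We say that the factors are \emph{pervasive} if, as $n\to\infty$, the smallest eigenvalue of $\bA'\bA$ diverges while $\E(\bxi_t\bxi_t')$ has bounded norm. Then $(\bA'\bA)^{-1}\bA'\bx_t\to\bF_t$ in mean square, and $\Vd$ and $\Vc$ are the limiting errors of the best dynamic filter and of the best cross-sectional filter.

\subsection{Dynamic and cross-sectional filters}

\begin{proposition}\label{prop:3}
There is a constant $C_0>0$, depending only on $f$ and $\theta_c$, such that for all $n$, $q$ and $r$, every model in which $y_t$ has spectral density $f$ satisfies
$$\Vd\ge C_0\,e^{-\pi\sqrt{2\kappa r}},\qquad \Vc\ge C_0\,e^{-\pi\sqrt{\kappa r}} .$$
\end{proposition}
\begin{proof}
See Appendix \ref{app:3}.
\end{proof}

The next proposition shows that both exponents are exact, and that the asymptotic limits found so far can all be reached together. Recall that a Blaschke product of degree $N$ is a causal all-pass filter with $N$ zeros in the unit disc.

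\begin{proposition}\label{prop:4}
Let $f\not\equiv0$ be a rational spectral density. For every even $N$ there is a Blaschke product $B$ of degree $N$, with real coefficients, with the following properties. Let $y_t=B(L)\eta(L)u_t$, with $u_t\sim\mathrm{WN}(0,1)$, let $\cH_t$ be the closed span of $\{u_s,s\le t\}$, and set $\Lambda=\pi\sqrt{2\kappa N}$. Then, as $N\to\infty$, with $r_0$ depending only on $f$:
\begin{description}
\item[a)] The flow is generated by a vector of $r=N+r_0$ factors, and
$\log V=\log\Vd=-\Lambda+O(\log\Lambda)$.
\item[b)] It is also generated by a vector of $r=2N+r_0$ factors, for which
$\log\Vc=-\Lambda+O(\log\Lambda)$.
\item[c)] $\log m=-p_*\Lambda+O(\log\Lambda)$, and $m_{\lfloor\alpha\Lambda\rfloor}(A)$ converges to the right hand side of (\ref{eq:lead}) for all $\alpha$ and $A$.
\end{description}
\end{proposition}
\begin{proof}
See Appendix \ref{app:4}.
\end{proof}

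Hence, as $V\to0$, the least number of factors with which an error $V$ can be achieved is asymptotically
\begin{equation}\label{eq:count}
\frac{\log^2(1/V)}{2\pi^2\kappa}\ \text{ for dynamic filters},\qquad
\frac{\log^2(1/V)}{\pi^2\kappa}\ \text{ for cross-sectional filters}.
\end{equation}
The factor of two has a simple interpretation. The ideal filter needs the past as much as the future. A dynamic filter has the past at its disposal, whereas a cross-sectional filter must find it in lagging series.

\subsection{Smooth generalized principal components}

Let $\bGamma_0^x$ be the covariance matrix of $\bx_t$, assumed nonsingular, and let $\bGamma_0^\phi$ be that of the low-pass common component $I_\Omega(L)\bA\bF_t$. The smooth generalized principal components are the variables $\mathbf z'\bx_t$, where $\bGamma_0^\phi\mathbf z=\mu\bGamma_0^x\mathbf z$.

\begin{proposition}\label{prop:5}
Let the factors be pervasive, and let $\tilde c_t$ be the projection of $c_t$ on the components with $\mu\ge1/2$. Then $\E(c_t-\tilde c_t)^2\ge\Vc$ for all $n$, and
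$$\limsup_{n\to\infty}\E(c_t-\tilde c_t)^2\le2\Vc .$$
\end{proposition}
\begin{proof}
See Appendix \ref{app:5}.
\end{proof}

This provides a rule for selecting the number of smooth components. In the models of Proposition \ref{prop:4} b), the resulting indicator attains the optimal cross-sectional rate.

\begin{remark}
Proposition 4 of GLP states that the smooth components estimate the low-pass common component consistently as $n\to\infty$, with a fixed number of factors. This cannot hold for factors that follow a stable VAR. For the ideal filter, Proposition \ref{prop:3}, applied to any nonzero entry of the common component, bounds the mean square error away from zero uniformly in $n$. The reason is that a nonzero combination of the factors has a rational spectrum, and so has positive variance on both sides of the cut-off. The low-pass and the high-pass covariance matrices therefore each have as many diverging eigenvalues as their sum, and the factor space does not split between them. For the finite-order decomposition in GLP, with gain $0<w_\phi<1$ almost everywhere, even a doubly infinite sample leaves the error $\int w_\phi(1-w_\phi)f\,d\ell>0$.
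\end{remark}

\section{The medium-to-long-run component of GDP growth}\label{sec:gdp}

The M2LR component consists of the fluctuations with period longer than one year. With quarterly data $p=1/2$, so that (\ref{eq:half}) applies, and $\cH_t$ may include all the monthly information up to the end of the quarter. For example, if the best forecast of next quarter's growth has $R^2=0.3$, no indicator can have a mean square error below $3.5\%$ of the variance of growth, whatever the size of the panel.

With monthly data $\theta_c=\pi/6$ and $p=1/6$. By (\ref{eq:taulow}), each tenfold reduction of the error costs asymptotically a further lead of $1.4$ months at frequency zero, $1.8$ months at a period of two years, and $3.9$ months at a period of fifteen months. At a period of two months it costs only $0.1$ months. The shape of the lead matters a great deal. If a white noise is observed exactly $h$ months in advance, the error is $\sum_{j>h}\sin^2(j\theta_c)/(\pi j)^2\sim1/(2\pi^2h)$. A uniform lead must therefore be of order $1/V$, against $\log(1/V)$ at each fixed frequency for the best panel.

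Finally, GLP consider both quarter-on-quarter and year-on-year growth. These are obtained from monthly growth by the filters $(1+L+L^2)^2$ and $(1+L+L^2)(1+L+\cdots+L^{11})$. Only the second vanishes at $\pi/6$, where it has a simple zero. If the common component of monthly growth has positive spectrum there, then $\kappa=1$ at the quarterly horizon and $\kappa=3$ at the annual horizon. By (\ref{eq:count}), the annual indicator needs asymptotically one third as many factors.

\section{Conclusions}\label{sec:concl}

A cross-section can replace the future observations of a band-pass filter only to the extent that it forecasts them. The paper has made this statement exact in terms of the one-step forecast error, the lead at each frequency, and the number of factors. The lower bounds hold for every sample size, since they grant the forecaster the whole past and the true model. The attainability results concern population filters and the most favourable panels; they do not say how close a given data set comes to the limits. The factor counts have been proved for the low-pass filter only, and their extension to bands made of several arcs is left open.

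\appendix
\section{Proofs of the propositions}

Norms and inner products of functions are those of $L^2(\ell)$, and $|\cdot|$ is the Euclidean norm. For $g=\sum_j\hat g(j)z^j$, $z=e^{\imath\theta}$, we write $[g]_{<h}$ and $[g]_{\ge h}$ for the sums over $j<h$ and $j\ge h$. The Hardy space $H^2$ consists of the functions with $[g]_{<0}=0$. We use two standard facts \citep[ch.~II]{Gar}. If $\varphi\ge0$, $\varphi\in L^2$ and $\log\varphi\in L^1$, the \emph{outer} function
\begin{equation}\label{eq:outer}
\Phi(z)=\exp\int\frac{e^{\imath\omega}+z}{e^{\imath\omega}-z}\,\log\varphi(\omega)\,d\ell(\omega)
\end{equation}
belongs to $H^2$ and has modulus $\varphi$ on the circle. Its polynomial multiples are dense in $H^2$.

Given a flow, let $\bu_0$ be an orthonormal basis of $\cH_0\ominus\cH_{-1}$ and let $\bu_t=L^{-t}\bu_0$. By the Wold decomposition, $\cH_t$ is the orthogonal sum of $\cH_{-\infty}=\bigcap_s\cH_s$ and of the span of $\{\bu_s,s\le t\}$. Hence $y_t=\beta(L)\bu_t+y_t^d$, where $\beta$ is a finite or infinite row of $H^2$ functions with $|\beta|^2\le f$, and $y_t^d\in\cH_{-\infty}$. All filtered versions of $y^d_t$ lie in $\cH_{-\infty}$ and are known without error. Therefore
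\begin{equation}\label{eq:rep}
V=\|[I_\Omega\beta]_{<0}\|^2,\qquad m_h(A)=\|[I_A\beta]_{<h}\|^2,\qquad m=|\beta(0)|^2 .
\end{equation}
Let $Tg=[I_\Omega g]_{\ge0}$ be the Toeplitz operator of the band on $H^2$, applied to rows entry by entry. It is self-adjoint and $0\le T\le1$.

\subsection{Proof of Proposition \ref{prop:1} and Corollary \ref{cor:1}}\label{app:1}

By (\ref{eq:rep}), $V=\|I_\Omega\beta\|^2-\|T\beta\|^2$. Thus
$$V=\langle T(1-T)\beta,\beta\rangle,\qquad\langle T\beta,\beta\rangle\le v_1,\qquad\langle(1-T)\beta,\beta\rangle\le v_2 .$$
Let $\Phi$ be outer with $|\Phi|^2=a+I_\Omega$, and let $M$ be multiplication by $\Phi$ on $H^2$. Then $M$ is invertible, $T+a=M^*M$, and $(M^{-1})^*$ maps the constant function $1$ to the constant $1/\Phi(0)$. Hence
$$\langle(T+a)^{-1}1,1\rangle=\Phi(0)^{-2}=(1+a)^{-p}a^{-(1-p)} .$$
The same argument for $b+I_{\Omega^c}$ gives $\langle(1+b-T)^{-1}1,1\rangle=b^{-p}(1+b)^{-(1-p)}$. Define
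$$Q(x)=(x+a)(1+b-x)=x(1-x)+b(1+a)\,x+a(1+b)(1-x).$$
By partial fractions, $\langle Q(T)^{-1}1,1\rangle=J(a,b)$. For each entry of $\beta$, the Cauchy--Schwarz inequality gives
$|\beta_i(0)|^2=|\langle\beta_i,1\rangle|^2\le J(a,b)\langle Q(T)\beta_i,\beta_i\rangle$.
Summing over $i$,
\begin{equation}\label{eq:ab}
m\le J(a,b)\,\{V+b(1+a)v_1+a(1+b)v_2\},
\end{equation}
which is (\ref{eq:frontier}).

For the converse, let $\mu$ be the spectral measure of $T$ at the vector $1$. It is a probability measure on $[0,1]$ with $\int d\mu/Q=J(a,b)$. Fix $m$. For $(v_1,v_2)\in\mathbb R^2$, let $W(v_1,v_2)\in[0,\infty]$ be the infimum of $\int x(1-x)\varphi^2d\mu$ over the real $\varphi\in L^2(\mu)$ such that
$$\int\varphi\,d\mu=\sqrt m,\qquad\int x\varphi^2d\mu\le v_1,\qquad\int(1-x)\varphi^2d\mu\le v_2 .$$
The function $W$ is convex, nonincreasing and not identically infinite. The constraints imply $\int\varphi^2d\mu\le v_1+v_2$. By weak compactness, $W$ is therefore lower semicontinuous, and the infimum is attained when finite. Hence $W$ is the supremum of its affine minorants:
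$$W(v_1,v_2)=\sup_{\lambda_1,\lambda_2\ge0}\{D(\lambda_1,\lambda_2)-\lambda_1v_1-\lambda_2v_2\},$$
where $D(\lambda_1,\lambda_2)$ is the infimum of $\int\{x(1-x)+\lambda_1x+\lambda_2(1-x)\}\varphi^2d\mu$ subject to $\int\varphi\,d\mu=\sqrt m$. Since $D$ is nondecreasing, the supremum can be restricted to $\lambda_1,\lambda_2>0$. The quadratic in braces is then positive on $[0,1]$, with leading coefficient $-1$, so it equals $Q$ for exactly one pair $a,b>0$. By the Cauchy--Schwarz inequality, with equality for $\varphi$ proportional to $1/Q$, we get $D=m/J(a,b)$. Thus $W=V^*$.

Let $\varphi$ be a minimizer and let $\beta=\varphi(T)1\in H^2$. Its coefficients are real, because $\Omega$ is symmetric. Set $y_t=\beta(L)u_t+y^d_t$, where $u_t$ is a standard Gaussian white noise and $y^d_t$ is an independent Gaussian series whose spectral density fills the slack in the two variance constraints. Let $\cH_t$ be spanned by $\{u_s,s\le t\}$ and by the whole path of $y^d$. This flow has the prescribed $m,v_1,v_2$, and $V=W$.

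For the corollary, set $a=b=\epsilon$ in (\ref{eq:ab}):
$$m\le\frac{\epsilon^{p-1}+\epsilon^{-p}}{1+2\epsilon}\,\{V+\epsilon(1+\epsilon)v\}.$$
If $V=0$, letting $\epsilon\to0$ gives $m=0$. Otherwise the choice $\epsilon=V/v\le1$ gives $m\le2v(\epsilon^p+\epsilon^{1-p})\le4v\epsilon^{p_*}$, which is (\ref{eq:power}). If $p=1/2$ and $a=b$, write $a(1+a)=(\cosh s-1)/8$ with $s>0$. Then $1/J(a,a)=(\sinh s)/8$, and the expression in (\ref{eq:frontier}) is $(m\sinh s-v\cosh s+v)/8$. Its supremum is the right hand side of (\ref{eq:half}). For $p=1/2$ the concave function $D$ is symmetric, so the restriction to $a=b$ entails no loss when $v_1=v_2$. \qed

\subsection{Proof of Proposition \ref{prop:2}}\label{app:2}

Let $\Phi_1$ be the outer function with modulus $e^{-\Lambda/2}$ on $\Omega$ and $1$ on $\Omega^c$. Let $\Phi_2$ be defined likewise, with the two sets exchanged. By (\ref{eq:outer}), on $\Omega^c$ the argument of $\Phi_1$ is $-\frac\Lambda{4\pi}\int_\Omega\cot\frac{\theta-\omega}2\,d\omega$, and similarly for $\Phi_2$. Differentiating,
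\begin{equation}\label{eq:phase}
\frac{d\arg\Phi_1}{d\theta}=\Lambda\tau\ \text{ on }\Omega^c,\qquad
\frac{d\arg\Phi_2}{d\theta}=\Lambda\tau\ \text{ in the interior of }\Omega .
\end{equation}

\emph{Part a).} Let $g=T\beta$ and $k=\beta-g$. Both have norm at most one, and
$$V=\int_\Omega|k|^2d\ell+\int_{\Omega^c}|g|^2d\ell\le e^{-\Lambda}.$$
Therefore $k/\Phi_1$ and $g/\Phi_2$ are rows of $H^2$ functions with norm at most $\sqrt2$.

Let $h=\lfloor\alpha\Lambda\rfloor$, and let $\chi$ be a smooth function with compact support in the open set $U=\{\theta\notin\partial\Omega:\tau(\theta)>\alpha\}$. On that support $\tau\ge\alpha+\delta$ for some $\delta>0$. The functions $\chi_1=\chi I_{\Omega^c}$ and $\chi_2=\chi I_\Omega$ are smooth, and
$$\|\chi\beta-\chi_1k-\chi_2g\|=\|\chi_1g+\chi_2k\|\le\sqrt V\sup|\chi|\to0 .$$
Write $\chi_1k=(\chi_1\Phi_1)(k/\Phi_1)$. The second factor has no negative Fourier coefficients, so
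$$\|[\chi_1k]_{<h}\|\le\sqrt2\sum_{j<h}|\widehat{\chi_1\Phi_1}(j)| .$$
The $j$-th coefficient is the integral of $\chi_1\exp\{\imath(\arg\Phi_1-j\theta)\}$. By (\ref{eq:phase}), the phase has derivative $\Lambda\tau-j\ge\delta\Lambda+h-j$ on the support of $\chi_1$, and its second and third derivatives are $O(\Lambda)$ there. Two integrations by parts bound the coefficient by $C(\delta\Lambda+h-j)^{-2}$, with $C$ independent of $\Lambda$ and $j$. The sum over $j<h$ is thus $O(1/\Lambda)$. The same argument applies to $\chi_2g$. Hence $\|[\chi\beta]_{<h}\|\to0$, and (\ref{eq:rep}) gives
$$\limsup m_h(A)\le\int|I_A-\chi|^2f\,d\ell .$$
Letting $\chi\to I_{A\cap U}$ in $L^2(f\,d\ell)$ proves (\ref{eq:lead}).

\emph{Part b).} We need the following lemma.

\begin{lemma}\label{lem:1}
Let $U$ be an open set disjoint from $\partial\Omega$. Let $B_\Lambda$ be smooth and of modulus one on $U$, with $\Lambda^{-1}d\arg B_\Lambda/d\theta\to\tau$ uniformly on compact subsets of $U$. If $g\in L^2$ vanishes outside $U$, then
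$\|[B_\Lambda g]_{<\lfloor\alpha\Lambda\rfloor}\|^2\to\int_{\{\tau\le\alpha\}}|g|^2d\ell$.
\end{lemma}
\begin{proof}
By density we may take $g$ smooth, with compact support in $U$. Let $\mathcal D=-\imath\Lambda^{-1}d/d\theta$, the self-adjoint operator that multiplies the $j$-th Fourier coefficient by $j/\Lambda$. For nonreal $\lambda$, the product rule gives
$$(\mathcal D-\lambda)\frac{B_\Lambda g}{\tau-\lambda}=B_\Lambda g+o(1)\quad\text{in }L^2 .$$
The resolvent $(\mathcal D-\lambda)^{-1}$ has norm at most $1/|\Im\lambda|$. It follows that
$\langle(\mathcal D-\lambda)^{-1}B_\Lambda g,B_\Lambda g\rangle\to\int|g|^2(\tau-\lambda)^{-1}d\ell$.
By the continuity theorem for Stieltjes transforms, the measures with mass $|\widehat{B_\Lambda g}(j)|^2$ at the points $j/\Lambda$ converge weakly to the image of $|g|^2d\ell$ under $\tau$. The limit has no atoms, and the claim follows.
\end{proof}

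Take $\beta=(\beta_1,\beta_2)=(1+e^{-\Lambda})^{-1/2}(\Phi_1\eta,\Phi_2\eta)$, so that $|\beta|^2=f$. Both entries are outer and have real coefficients. The two series $\beta_i(L)u_{it}$, whose sum is $y_t$, therefore generate the same flow as $\bu_t$. Estimating $c_t$ by the second series shows that
$$V\le\int_\Omega|\beta_1|^2d\ell+\int_{\Omega^c}|\beta_2|^2d\ell\le e^{-\Lambda},$$
while
$$m=\sigma^2\,\frac{e^{-p\Lambda}+e^{-(1-p)\Lambda}}{1+e^{-\Lambda}}\ge\sigma^2e^{-p_*\Lambda}.$$
Finally, $I_A\beta=(\Phi_1I_{A\setminus\Omega}\,\eta,\ \Phi_2I_{A\cap\Omega}\,\eta)+o(1)$ in $L^2$. By (\ref{eq:phase}), Lemma \ref{lem:1} applies to each entry and gives the limit. \qed

\subsection{Proof of Proposition \ref{prop:3}}\label{app:3}

From now on $C$ denotes positive constants that depend only on $f$ and $\theta_c$, and $\asymp$ means equality up to such constants. The map
$$\zeta=\frac{e^{\imath\theta_c}z-1}{e^{\imath\theta_c}-z}$$
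takes the unit disc onto the upper half-plane, the interior of $\Omega$ onto $(0,\infty)$, and $z=0$ to $\zeta_0=e^{\imath(\pi-\theta_c)}$. We regard functions of $z$ also as functions of $\zeta$. On the circle, $\zeta=\sin\frac{\theta_c+\theta}2/\sin\frac{\theta_c-\theta}2$, so that $\theta\mapsto-\theta$ corresponds to $\zeta\mapsto1/\zeta$. Writing $\zeta=\pm e^s$, on each half-line we have
\begin{equation}\label{eq:ds}
|ds/d\theta|=2\pi\tau(\theta),\qquad d\ell\asymp e^{-|s|}ds .
\end{equation}

For $a$ in the upper half-plane, with argument $\varphi$, let $G_a(s)=\log|(\imath e^s-\bar a)/(\imath e^s-a)|\ge0$. Then
\begin{equation}\label{eq:green}
\int_{\mathbb R}G_a(s)\,ds=\pi\min(\varphi,\pi-\varphi)\le\frac{\pi^2}2 .
\end{equation}
Indeed, we may take $|a|=1$. The integral is continuous in $\varphi$, is symmetric about $\pi/2$, and vanishes as $\varphi\to0$. For $\varphi<\pi/2$ its derivative is $\cos\varphi\int_{\mathbb R}\{(x-\sin\varphi)^2+\cos^2\varphi\}^{-1}dx=\pi$.

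Let $\Theta(\zeta)=-\imath\zeta/(1-\imath\zeta)^2$. This function has no zeros in the open half-plane and is positive on the imaginary axis. At $\zeta=\pm e^s$ and at $\zeta=\imath e^s$ we have $|\Theta|\asymp e^{-|s|}$. Write $\eta=\Theta^\nu\eta_0$. The rational function $\eta_0$ is bounded on the closed half-plane, and it does not vanish in the open half-plane, at $0$ or at $\infty$. It is therefore bounded away from zero on the positive imaginary axis. By (\ref{eq:ds}),
\begin{equation}\label{eq:weight}
f\,d\ell\asymp|\eta_0|^2e^{-\kappa|s|}ds .
\end{equation}

\begin{lemma}\label{lem:2}
Let $B$ be a Blaschke product of degree at most $r$, with $r\ge1$, and let $g$ be analytic in the disc and continuous on its closure. Then, for $j=1,2$,
$$\int|I_\Omega B-g|^jf\,d\ell\ge C^{-1}e^{-\pi\sqrt{j\kappa r}} .$$
\end{lemma}
\begin{proof}
Let $S=\pi\sqrt{jr/\kappa}$ and $\gamma=\kappa/j+1/S$. For a function $X$ on the half-plane let $X^\#(\zeta)=\overline{X(-\bar\zeta)}$, so that $XX^\#=|X|^2$ on the imaginary axis. The function
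$$\Psi=B^\#(\eta_0\eta_0^\#)^2\,\Theta^\gamma/\zeta$$
is analytic in the half-plane. It is $O(|\zeta|^{\gamma-1})$ at zero and $O(|\zeta|^{-\gamma-1})$ at infinity. By Cauchy's theorem $\int_{\mathbb R}g\Psi\,d\zeta=0$, and the integral of $B\Psi$ over $(0,\infty)$ can be moved to the imaginary axis. Thus
$$Z=\int_{\mathbb R}(I_\Omega B-g)\Psi\,d\zeta=\int_{\mathbb R}\big(|B|^2|\eta_0|^4\Theta^\gamma\big)(\imath e^s)\,ds\ge C^{-1}\int_{-S}^S|B(\imath e^s)|^2e^{-\gamma|s|}ds .$$
Now $-\log|B(\imath e^s)|$ is a sum of at most $r$ functions $G_a$. Jensen's inequality on $[-S,S]$ and (\ref{eq:green}) give
$$Z\ge C^{-1}S\exp\Big(-\frac{\pi^2r}{2S}-\frac{\gamma S}2\Big)=C^{-1}S\,e^{-1/2}e^{-\kappa S/j}.$$
On the real line, $|\Psi\,d\zeta|\le C|\eta_0|^2e^{-\gamma|s|}ds$. If $j=1$, (\ref{eq:weight}) gives $Z\le C\int|I_\Omega B-g|f\,d\ell$. If $j=2$, (\ref{eq:weight}) and the Cauchy--Schwarz inequality give $Z^2\le CS\int|I_\Omega B-g|^2f\,d\ell$, since $\int e^{-2|s|/S}ds=S$. In both cases the integral is at least $C^{-1}Se^{-\kappa S}$. Finally, $\kappa S=\pi\sqrt{j\kappa r}$ and $S\ge\pi/\sqrt\kappa$.
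\end{proof}

Every linear combination of $\bF_t$ has a transfer function, with respect to $\bu_t$, of the form $\bR(z)/d(z)$. Here $d(z)=\det(\bI-\bD z)$ has no zeros in the closed disc, and $\bR$ is a row of real polynomials of degree at most $r-1$. For such a row, or scalar, write $\tilde\bR(z)=z^{r-1}\bR(1/z)'$.

\emph{Dynamic filters.} Let $\beta=\bR/d$ be the transfer function of $y_t$. By the Fej\'er--Riesz theorem there is a scalar real polynomial $R_*$, of degree at most $r-1$ and without zeros in the open disc, such that $R_*\tilde R_*=\bR\tilde\bR$. With a suitable sign, $\eta=R_*/d$, and $B=\tilde R_*/R_*$ is a Blaschke product of degree less than $r$. The column $\tilde\bR/R_*$ is rational, has no poles in the open disc and has norm one on the circle. Moreover, $\beta\tilde\bR/R_*=\eta B$. Multiplying $I_\Omega\beta-T\beta$ by this column, we obtain
$$\Vd\ge\|I_\Omega\beta-T\beta\|^2\ge\dist(I_\Omega\eta B,H^2)^2=\inf_g\int|I_\Omega B-g|^2f\,d\ell .$$
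The infimum is over polynomials, and the last equality holds because $\eta$ is outer. Lemma \ref{lem:2} with $j=2$ gives the first bound.

\emph{Cross-sectional filters.} Let $g=\bR_1/d$ be the transfer function of a linear combination of $\bF_t$, and let $k=\beta-g=\bR_2/d$. Set $w=|g|^2/(|g|^2+|k|^2)$. Since $|g|^2+|k|^2\ge f/2$, the mean square error of the combination is
$$\int_\Omega|k|^2d\ell+\int_{\Omega^c}|g|^2d\ell\ge\frac12\int|I_\Omega-w|f\,d\ell .$$
Now choose $R_*$ with $R_*\tilde R_*=\bR_1\tilde\bR_1+\bR_2\tilde\bR_2$, and let $B=\tilde R_*/R_*$ as before. The rational function $wB=\bR_1\tilde\bR_1/R_*^2$ has no poles in the open disc and is bounded on the circle, so it is continuous on the closed disc. As $|I_\Omega-w|=|I_\Omega B-wB|$, Lemma \ref{lem:2} with $j=1$ gives the second bound. \qed

\subsection{Proof of Proposition \ref{prop:4}}\label{app:4}

We use the following consequence of integration by parts. Suppose that the counting function of finitely many real points $s_i$ differs from $\int_{-\infty}^s\varrho$ by at most one. Then, for every continuous $X$ that vanishes at $\pm\infty$ and has total variation $\mathrm{TV}(X)$,
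\begin{equation}\label{eq:tv}
\Big|\sum_iX(s_i)-\int X\varrho\,ds\Big|\le\mathrm{TV}(X).
\end{equation}

\emph{A rational gain.} Let $\varrho(s)=\max(\Lambda-\kappa|s|,0)/(2\pi^2)$, whose integral is $N$. Define $s_1<\dots<s_N$ by $\int_{-\infty}^{s_i}\varrho=i-1/2$, and set
$$Q_N(\zeta)=\prod_{i=1}^N(\zeta+e^{s_i}),\qquad w=\frac{Q_N(\zeta)^2}{Q_N(\zeta)^2+Q_N(-\zeta)^2}.$$
The points $s_i$ are symmetric about zero, so $w(1/\zeta)=w(\zeta)$. Thus $w$ is real and even in $\theta$, and it has real coefficients as a rational function of $z$.

Let $G(s)=G_\imath(s)=-\log|\tanh(s/2)|$, whose integral is $\pi^2/2$ by (\ref{eq:green}). At $\zeta=\pm e^s$,
$$|I_\Omega-w|\le\prod_i\tanh^2\frac{s-s_i}2=\exp\Big\{-2\sum_iG(s-s_i)\Big\}.$$
The function $\min(G,\log\Lambda)$ has total variation $2\log\Lambda$ and integral $\pi^2/2-O(1/\Lambda)$. Also, $\varrho\le\Lambda$, $\varrho$ has Lipschitz constant $\kappa/(2\pi^2)$, and $\int|s|G(s)\,ds<\infty$. Hence (\ref{eq:tv}) gives, for all $s$,
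$$\sum_iG(s-s_i)\ge\frac{\pi^2}2\varrho(s)-2\log\Lambda-C .$$
Together with (\ref{eq:weight}), this yields
\begin{equation}\label{eq:upper}
\int|I_\Omega-w|^2f\,d\ell\le C\Lambda^8\int_{\mathbb R}e^{-\max(\Lambda,\kappa|s|)}ds\le C\Lambda^9e^{-\Lambda}.
\end{equation}

\emph{The poles of the gain.} Let $H(s)=(2/\pi)\arctan e^s$, a distribution function with density $1/(\pi\cosh s)$. The function $Y(s)=\sum_iH(s-s_i)$ increases from $0$ to $N$. At $\zeta=\imath e^s$ the denominator of $w$ equals $2|Q_N|^2\cos\{\pi Y(s)\}$. It has degree $2N$, so its zeros are exactly the points $\pm\imath e^{s'_l}$, where $Y(s'_l)=l-1/2$, $l=1,\dots,N$.

Let $z_1,\dots,z_N$ be the points of the disc that correspond to $\imath e^{s_l'}$. They are the poles of $w$ in the disc, and so form a set closed under conjugation. None is zero. This is clear if $\zeta_0\ne\imath$; if $\zeta_0=\imath$, it holds because $Y(0)=N/2$ is an integer. Define
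$$d(z)=\prod_l(1-\bar z_lz),\qquad\tilde d(z)=\prod_l(z-z_l),\qquad B=\tilde d/d .$$
Then $w=R/(d\tilde d)$ and $wB=R/d^2$, for a real polynomial $R$ of degree at most $2N$.

\emph{Parts a) and b).} Write $\eta=R_0/d_0$, where both polynomials have degree less than $r_0$ and $d_0$ has no zeros in the closed disc. For $j=1,2$ let $r=jN+r_0$ and
$$F_{1t}=\{d(L)^jd_0(L)\}^{-1}u_t,\qquad\bF_t=(F_{1t},\dots,F_{1,t-r+1})' .$$
The vector $\bF_t$ follows a stable VAR(1) and generates $\cH_t$. The series $y_t=\tilde d(L)d(L)^{j-1}R_0(L)F_{1t}$ is a linear combination of $\bF_t$. For $j=2$, so is $w(L)y_t=R(L)R_0(L)F_{1t}$, which in particular belongs to $\cH_t$. Its mean square distance from $c_t$ is the left hand side of (\ref{eq:upper}). This proves the upper bounds on the errors in a) and b). The lower bounds follow from Proposition \ref{prop:3}.

\emph{Part c).} The counting function of the points $s'_l$ is within $1/2$ of $Y$. In turn, $Y$ is the convolution of $H'$ with the counting function of the points $s_i$, and so is within $1/2$ of $H*\varrho$. Therefore (\ref{eq:tv}) applies to the points $s'_l$ with the density $\varrho_1=H'*\varrho$, which satisfies
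$$\frac\Lambda{2\pi^2}-C(1+|s|)\le\varrho_1(s)\le\frac\Lambda{2\pi^2}.$$
Up to a constant of modulus one, $B=\prod_l(\zeta-\imath e^{s'_l})/(\zeta+\imath e^{s'_l})$. By (\ref{eq:ds}) and (\ref{eq:tv}),
$$\frac{d\arg B}{d\theta}=2\pi\tau(\theta)\sum_l\frac1{\cosh(s-s'_l)}=\tau(\theta)\{\Lambda+O(1+|s|)\}.$$
Lemma \ref{lem:1}, with $g=I_A\eta$, now gives the convergence of $m_{\lfloor\alpha\Lambda\rfloor}(A)$.

Next, $m=\sigma^2\prod_l|z_l|^2$, so that $\log(\sigma^2/m)=2\sum_lG_{\zeta_0}(s'_l)$. By (\ref{eq:green}), $\int G_{\zeta_0}=\pi^2p_*$. If $\zeta_0\ne\imath$, the function $G_{\zeta_0}$ has bounded variation. If $\zeta_0=\imath$, then $|s'_l|\ge\pi/(2N)$, because $Y(0)$ is an integer and $Y'\le N/\pi$. In that case $G_{\zeta_0}$ can be truncated at a level $O(\log\Lambda)$ without changing the sum. In both cases (\ref{eq:tv}) gives $\log(\sigma^2/m)\le p_*\Lambda+O(\log\Lambda)$. The opposite inequality follows from (\ref{eq:power}) and part a). \qed

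\subsection{Proof of Proposition \ref{prop:5}}\label{app:5}

The lower bound holds for every linear combination of $\bx_t$. For the upper bound we work with the mean square norm. Let $\Pi$ be the orthogonal projection on the closed span of the entries of $I_\Omega(L)\bu_s$, $s\in\mathbb Z$. Then $\Pi\bx_t=I_\Omega(L)\bA\bF_t$ and $\Pi y_t=c_t$. Let $\mathcal S$ be the span of $\bx_t$, let $P$ be the projection on $\mathcal S$, and let $M$ be the restriction of $P\Pi$ to $\mathcal S$. The quadratic form of $M$ at $\mathbf z'\bx_t$ is $\mathbf z'\bGamma_0^\phi\mathbf z$. Hence the eigenvectors of $M$ are the smooth generalized principal components, with eigenvalues $\mu\in[0,1]$. Let $P_+$ be the projection on those with $\mu\ge1/2$, and let $y'=Py_t$. Since $\min(\mu,1-\mu)\le2\mu(1-\mu)$,
\begin{align*}
\|\Pi y'-P_+y'\|^2&=\langle\{M(1-P_+)+(1-M)P_+\}y',y'\rangle\\
&\le2\langle M(1-M)y',y'\rangle=2\dist(\Pi y',\mathcal S)^2 .
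\end{align*}
Let $\delta=\|y_t-y'\|$. Then $\|c_t-\Pi y'\|\le\delta$, and so
$$\|c_t-\tilde c_t\|\le\|c_t-P_+y'\|\le\delta+\sqrt2\,\{\dist(c_t,\mathcal S)+\delta\}.$$
Pervasiveness implies $\delta\to0$ and $\dist(c_t,\mathcal S)^2\to\Vc$, which completes the proof. \qed

\end{document}
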